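\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,mathtools}
\usepackage[margin=26mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\qb}[3][q]{\genfrac{[}{]}{0pt}{}{#2}{#3}_{#1}}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\Pcal}{\mathcal P}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\ba}{\mathbf a}
\newcommand{\pos}{\mathrel{\ge_q}}
\DeclareMathOperator{\lcm}{lcm}
\title[The range of Prellberg--Stanton positivity]{The range of positivity in a conjecture of Prellberg and Stanton}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05A17; Secondary 05A30, 05A16}
\keywords{Gaussian polynomial, integer partition, rational $q$-Catalan polynomial, Singer cycle}
\begin{document}
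\begin{abstract}
Let $n=a+b$ and $g=\gcd(a,b)$. We prove that
$\frac{[g]_{q^c}}{[n]_q}\qb nb$ has nonnegative coefficients for every
$c\le ab/2+1$ coprime to $g$. The recent proofs of the Prellberg--Stanton
conjecture concern the single exponent $c=n+1$. Our bound is attained by
infinitely many pairs and extends to multinomial coefficients. For large
$n$ we determine the threshold for $c$ asymptotically. The same comparisons
prove Armstrong's monotonicity conjecture for rational $q$-Catalan
polynomials, together with its extension to noncoprime parameters.
\end{abstract}
\maketitle

\section{Introduction}
This paper determines how far the positivity conjectured by Prellberg and
Stanton~\cite{PS} extends. It also proves a related monotonicity conjecture
of Armstrong~\cite{Armstrong}.

We write $[r]_q=(1-q^r)/(1-q)$ and $(x;q)_r=\prod_{i=0}^{r-1}(1-xq^i)$,
and $\qb nr$ is the Gaussian polynomial. The set $\N$ contains zero, and
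$\pos$ denotes coefficientwise comparison. For positive integers $a,b,c$, put
$n=a+b$, $g=\gcd(a,b)$, and
\[
 F_c=\frac{1-q}{(1-q^n)(1-q^c)}\qb nb,\qquad
 R_c=(1-q^{gc})F_c=\frac{[g]_{q^c}}{[n]_q}\qb nb .
\]
The coefficients of $F_c$ are the first differences of a partition count:
take a partition inside an $a\times b$ rectangle and adjoin any number of
parts of two further kinds, of sizes $n$ and $c$.

The conjecture in~\cite{PS} says that $(1-q)\qb nb/(q^n;q)_b\pos0$, unless
$n$ is even and $2\in\{a,b\}$. It has two recent proofs. Ai, Mu and
Zhu~\cite[Theorem~1.3]{AMZ} show that $F_{n+1}\pos0$ for $a,b\ge3$.
Prellberg~\cite[Theorem~1]{Prellberg} proves the stronger statement that,
outside the exceptional cases,
\begin{equation}\label{old}
 \frac{[b]_{q^{n+1}}}{[n]_q}\qb nb=[b/g]_{q^{g(n+1)}}\,R_{n+1}\in\N[q].
\end{equation}
We remove the factor $[b/g]_{q^{g(n+1)}}$ and allow a range of exponents
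of order $ab$, with no exceptional pairs.

\begin{theorem}\label{main}
If $\gcd(c,g)=1$ and $c\le ab/2+1$, then $R_c\in\N[q]$, and hence
$F_c\in\N[[q]]$. Both hypotheses are needed: $F_c$ has a negative
coefficient whenever $\gcd(c,g)>1$, and it has one for every $c>ab/2+1$ if
$b=2$ and $a$ is even, or if $(a,b)$ is $(4,4)$, $(8,4)$ or $(6,6)$.
\end{theorem}

The exponent $n+1$ lies in this range exactly when $(a-2)(b-2)\ge4$.
If $g=1$, then $R_c$ does not depend on $c$. If $g>1$, the inequality fails
only for the exceptions of Prellberg and Stanton and for $(3,3)$, which is
covered in Section~\ref{remarks}. Thus we recover~\eqref{old} and explain its
exceptions. The multiplier $[g]_{q^c}$ cannot be shortened, since
$\qb nb/[n]_q$ has a pole at every nontrivial $g$th root of unity.

The case $g=1$ is the positivity of the rational $q$-Catalan polynomial;
see Haiman~\cite{Haiman} and Andrews~\cite{Andrews}. The case $c=1$ is due
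to Brunetti and Del Lungo~\cite{BDL}. Yang and Zhong~\cite{YZ} recently
proved positivity for a different family, the polynomial quotients of two
Gaussian polynomials with the same top argument.

Although $ab/2+1$ is attained, large pairs can do better. For
$0<\alpha\le1/2$ let $H(\alpha)=-\alpha\log\alpha-(1-\alpha)\log(1-\alpha)$,
and for a prime $p$ define
\begin{align*}
 \psi_\alpha(t)&=\int_0^\alpha
 \log\frac{1-\exp(-t(1-\alpha+u))}{1-\exp(-tu)}\,du,\\
 \theta(\alpha,p)&=1-\frac2{\alpha(1-\alpha)}
 \sup_{t>0}\frac{H(\alpha)/p-\psi_\alpha(t)}t .
\end{align*}
Put $\theta(\alpha,p)=1$ when $\alpha=0$ or $p=\infty$.
Numerically, $\theta(1/2,2)\approx0.85$.

\begin{theorem}\label{threshold}
Take a sequence of pairs $a\ge b\ge3$ with $g>1$ such that $n\to\infty$,
$b/n\to\alpha$, and the least prime factor of $g$ tends to $p\le\infty$.
Put $D=(a-1)(b-1)$ and $\theta=\theta(\alpha,p)$, and fix $\varepsilon>0$.
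For all but finitely many of the pairs, and all $c$ coprime to $g$,
\[
 c\le(\theta-\varepsilon)D\ \Longrightarrow\ R_c\in\N[q],\qquad
 c\ge(\theta+\varepsilon)D\ \Longrightarrow\ F_c\notin\N[[q]].
\]
\end{theorem}
Every infinite set of pairs with $a\ge b\ge3$ and $g>1$ contains such a
sequence, so no regime is omitted.

Our third result concerns
\[
 \Ocal_{a,b}=\frac1{[n]_q}\sum_{d\mid g}\mu(d)\qb[q^d]{n/d}{b/d},
\]
where $\mu$ is the M\"obius function. Reiner, Stanton and White~\cite{RSW}
showed that this is a polynomial. At prime powers $q$ it counts the free
orbits of a Singer cycle on the $b$-dimensional subspaces of
$\mathbb F_{q^n}$. Its positivity, which they conjectured,
is~\cite[Corollary~1]{Prellberg}.

\begin{theorem}\label{monotone}
If $b<b'$ and $\gcd(a,b)=\gcd(a,b')$, then $\Ocal_{a,b'}\pos\Ocal_{a,b}$.
\end{theorem}
For $g=1$ this is Conjecture~1.1 of Armstrong~\cite{Armstrong}, who proved
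it for $a\le20$. His extension to $g>1$~\cite[Conjecture~11.1]{Armstrong}
concerns the number of orbits whose stabilizer has order dividing $[k]_q$.
That number is $\sum_{e\mid\gcd(g,k)}\Ocal_{a/e,b/e}(q^e)$, and
Theorem~\ref{monotone} applies to each summand.

The coefficients of $\qb nb/[n]_q$ are symmetric up to a periodic error,
which counts necklaces. Section~\ref{comparisons} uses this to reduce
positivity to an inequality for two coefficients. In
Section~\ref{positivity} we verify that inequality and prove
Theorems~\ref{main} and~\ref{threshold}. Section~\ref{orbits} proves
Theorem~\ref{monotone}, and Section~\ref{flags} treats multinomials.
Our lower bounds start from the semi-invariants of~\cite{Prellberg,AMZ}.
The device of separating classes of partitions by their odd parts, and the
subset model for M\"obius sums, are taken from~\cite{Prellberg}.

\section{Three coefficient comparisons}\label{comparisons}
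Give each even part of a partition \emph{cost} two and each odd part cost
three. For $h>b\ge0$ and $h\ge2$, let $\Pcal(a,b,h)$ be the set of
partitions with parts in $\{2,\ldots,b\}\cup\{h\}$ whose parts other than
$h$ have total cost at most $a$. The \emph{weight} of a partition is the sum
of its parts.

\begin{lemma}[Prellberg]\label{cost}
For $s\le(ab+1)/2$, the coefficient of $q^s$ in $\qb{a+b}b/[h]_q$ is at least
the number of members of $\Pcal(a,b,h)$ of weight $s$.
\end{lemma}
\begin{proof}
We recall~\cite[Lemma~1]{Prellberg}. By Sylvester's theorem, for $s\le ab/2$
the coefficient $[q^s](1-q)\qb{a+b}b$ is the dimension of the space of
semi-invariants of degree $a$ and weight $s$ of a binary form of order $b$.
The semi-invariants form an integral domain. It contains algebraically
independent elements $x_0,f_2,\ldots,f_b$, where $x_0$ has degree one and
weight zero, and $f_i$ has weight $i$ and degree equal to the cost of $i$.
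The dimension is therefore at least the number of partitions of $s$ with
parts in $\{2,\ldots,b\}$ and cost at most $a$. At $s=(ab+1)/2$ this number
and the coefficient both vanish. Now divide by $1-q^h$.
\end{proof}

The other two comparisons hold for any composition $\ba=(a_1,\ldots,a_r)$
of $n$ with $r\ge2$. Let $M=M_\ba$ be its $q$-multinomial coefficient, a
symmetric unimodal polynomial of degree $E=\sum_{i<j}a_ia_j$. Put
\[
 g=\gcd(a_1,\ldots,a_r),\qquad D=E-n+1,\qquad
 T_d=M_{\ba/d}(q^d)\quad(d\mid g),
\]
and note that $D\equiv1\pmod g$. The quotient
$\Ocal_\ba=[n]_q^{-1}\sum_{d\mid g}\mu(d)T_d$ is a
polynomial~\cite[Corollary~10.2]{RSW}. Its value $L(\ba)=\Ocal_\ba(1)$ is
the number of Lyndon words of content $\ba$. Write $L_e=L(\ba/e)$ for
$e\mid g$. M\"obius inversion gives
\begin{equation}\label{inversion}
 \frac{T_d}{1-q^n}=\sum_{d\mid e\mid g}\frac{\Ocal_{\ba/e}(q^e)}{1-q^e}.
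\end{equation}
Taking $d=1$, we see that the coefficients of $M$ with exponents congruent
to $j$ modulo $n$ have sum
\[
 \nu(j)=\sum_{e\mid\gcd(g,j)}L_e .
\]
Define $W_j$ and $k_j$, which vanish for $j<0$, by
\[
 \frac M{1-q^n}=\sum_jW_jq^j,\qquad K=K_\ba=\frac M{[n]_q}=\sum_jk_jq^j.
\]
By unimodality, $k_j\ge0$ for $j\le E/2$.

\begin{lemma}\label{reflection}
For every integer $j$,
\begin{equation}\label{reflect}
 W_j+W_{E-n-j}=\nu(j),\qquad k_j=k_{D-j}+\nu(j)-\nu(j-1).
\end{equation}
Moreover, $W_u+W_v\ge L_1$ whenever $u+v\ge E-n$.
\end{lemma}
\begin{proof}
Let $M_s=[q^s]M$. Then $W_j=\sum_{i\ge0}M_{j-in}$, and symmetry gives
$W_{E-n-j}=\sum_{i\ge1}M_{j+in}$. This proves the first identity, and the
second is its first difference.
For the inequality, let $v\le u$. If $v\le E/2$, then $W_v\ge W_{E-n-u}$,
so $W_u+W_v\ge\nu(u)\ge L_1$. If $v>E/2$, unimodality gives
$M_{v-in}\ge M_{v+n+in}$ for $i\ge0$. Hence $W_v\ge\nu(v)/2\ge L_1/2$,
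and the same holds for $W_u$.
\end{proof}

For integers $x,y$, let $\Ecal(x,y)$ be the set of divisors $e>1$ of $g$
such that
\begin{equation}\label{admissible}
 x\not\equiv1,\quad y\not\equiv1\pmod e,\qquad\text{and}\qquad
 e\mid x+y\ \Longrightarrow\ e\mid x .
\end{equation}
This set is symmetric in $x$ and $y$.

\begin{lemma}\label{reduction}
Let $\gcd(c,g)=1$. Suppose that
\begin{equation}\label{need}
 k_x+k_y\ge\sum_{e\in\Ecal(x,y)}L_e
\end{equation}
whenever $y\le x\le D/2$ and $x+y=D-c$. Then $[g]_{q^c}K\in\N[q]$.
\end{lemma}
\begin{proof}
Put $\pi(j)=\nu(j)-\nu(j-1)$. The coefficient of $q^j$ is
$\sum_{i=0}^{g-1}k_{j-ic}$. Its indices form a complete residue system modulo
$g$, over which $\pi$ sums to zero. If all indices are at most $D/2$, the
coefficient is nonnegative. If all exceed $D/2$, it equals
$\sum_ik_{D-j+ic}$ by~\eqref{reflect}. This is nonnegative, and zero for
large $j$.

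Otherwise let $x$ be the largest index not exceeding $D/2$, and put
$y=D-c-x<D/2$. Apply~\eqref{reflect} to the larger indices
$x+c,\ldots,x+tc$ and discard nonnegative terms. The coefficient is at least
\[
 k_x+k_y+\sum_{i=1}^t\pi(x+ic).
\]
Along $x+c,x+2c,\ldots$ the residues $0$ and $1$ modulo a divisor $e>1$ of
$g$ alternate. So $e$ contributes at least $-L_e$ to the last sum, and its
contribution is negative only if the residue $1$ comes first. This cannot
happen if $x\equiv1$, or if $y\equiv1$, which means $x+c\equiv0$. If
$e\mid x+y$, then $c\equiv1$, and it happens only when $x\equiv0$.
Thus only members of $\Ecal(x,y)$ contribute negatively, and~\eqref{need}
finishes the proof.
\end{proof}

\section{Positivity of the dilated quotient}\label{positivity}
Here $\ba=(a,b)$, so $E=ab$ and $D=(a-1)(b-1)$. We use
\begin{equation}\label{Kforms}
 K_{a,b}=\frac1{[b]_q}\qb{n-1}{b-1}=\frac1{[a]_q}\qb{n-1}{a-1}.
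\end{equation}
With $U=\qb{n-2}b/[a]_q$ and $a\ge2$, the two Pascal recurrences give
\begin{equation}\label{pascal}
 K_{a,b}=K_{a,b-1}+q^bU=q^{a-1}K_{a,b-1}+U .
\end{equation}
The coefficients of $U$ are nonnegative up to degree $((a-2)b+1)/2$.
Put $\Lambda=\sum_{e\mid g,\,e>1}L_e$. By~\eqref{reflect},
\begin{equation}\label{negative}
 k_j=k_{D-j}-\Lambda\qquad\text{if }j\equiv1\pmod g.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
We verify~\eqref{need}, which is trivial for $g=1$. Let $g>1$ and
$y\le x\le D/2$, with
\begin{equation}\label{sum}
 x+y=D-c\ge\tfrac12(a-2)(b-2)-2 .
\end{equation}
If $g$ is even, then $c$ and $D$ are odd, so $x\equiv y\pmod2$.

\smallskip\noindent\emph{1. Odd prime width.}
Suppose that $g=\min(a,b)$ is an odd prime, say $g=b$. Then $L_g=1$, and
\eqref{sum} gives $x\ge0$. If $x\not\equiv1\pmod b$, some partition of $x$
in $\Pcal(a,b-1,b)$ has at most one part different from $b$. So $k_x\ge1$ by
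Lemma~\ref{cost}, and~\eqref{need} holds.

\smallskip\noindent\emph{2. Marked families.}
In the other cases we name the sides as follows. If $g$ is even, take
$a\ge b$. If $g$ is odd, take $a$ odd, with $b$ even or $b\ge a$.
Put $\beta=\lfloor b/2\rfloor$. For $s\le D/2$, the coefficient $k_s$ is at
least the number of partitions of $s$ in $\Pcal(a,2\beta-1,2\beta)$.
For even $b$ this is Lemma~\ref{cost}. For odd $b$,
\eqref{pascal} gives $k_s\ge[q^s]K_{a,b-1}$, and Lemma~\ref{cost} applies
to $K_{a,b-1}$ because $D\le a(b-2)+1$.

A \emph{marker} is a partition, possibly empty, into odd parts between $3$
and $2\beta-1$. Take a marker of weight $w$ and cost at most $a-2\ell$,
where $\ell\ge1$. Adjoin even parts not exceeding $2\beta$, at most $\ell$ of
them smaller than $2\beta$. The resulting family lies in
$\Pcal(a,2\beta-1,2\beta)$ and has generating function
\[
 \frac{q^w}{1-q^{2\beta}}\qb[q^2]{\ell+\beta-1}{\ell}
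 =\frac{q^w}{1-q^{2(\ell+\beta)}}\qb[q^2]{\ell+\beta}{\ell}.
\]
Different markers give disjoint families. For each of $x$ and $y$ choose such
a marker, with weight of the same parity and at most $\omega$. If
\begin{equation}\label{room}
 (a-2\ell)(\beta-1)\ge2\omega,
\end{equation}
then~\eqref{sum} gives $(x+y-2\omega)/2\ge\ell\beta-\ell-\beta$.
By Lemma~\ref{reflection} for $(\ell,\beta)$, the two families then
contribute at least $L(\ell,\beta)$ to $k_x+k_y$.
Condition~\eqref{room} holds in particular when
\begin{equation}\label{easy}
 a-2\ell\ge6,\qquad\beta\ge3,\qquad\omega\le2\beta .
\end{equation}
Prefixing a Lyndon word by its smaller letter gives a Lyndon word, so
$L(a/e,\beta)\ge L_e$ for every divisor $e>1$ of $g$. It therefore suffices
to give each $e$ its own markers, one of each parity, and to take $\ell=a/e$.

\smallskip\noindent\emph{3. Odd $g$.}
Outside step~1 we have $a\ge9$ and $\beta\ge3$. Let $e_1<e_2<\cdots$ be the
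divisors of $g$ greater than one. Give $e_1$ the markers $\varnothing$ and
$(3)$. Since $a-2a/e_1\ge3$, the cost is allowed and~\eqref{room} holds.
For $i\ge2$ give $e_i$ the markers $(2i+1)$ and $(2i-1,3)$. In this case
$g\ge9$, and $g$ has at most $g/3+1\le\beta$ divisors. Hence
$\omega=2i+2\le2\beta$. Also $a-2a/e_i\ge6$, since either $a=e_i=9$, or
$a\ge15$ and $e_i\ge5$. Thus~\eqref{easy} holds.

\smallskip\noindent\emph{4. Even $g$.}
The divisor $2$ belongs to $\Ecal(x,y)$ only when $x$ and $y$ are even.
Then the empty marker with $\ell=a/2$ contributes $L_2$. This settles $g=2$.

Let $g\ge4$ and $b\ge6$, and let $e_1<e_2<\cdots$ be the divisors of $g$
greater than two. Give $e_i$ the markers $(2i+1)$ and $(2i+1,3)$, so that
$\omega=2i+4$. We have $a-2a/e_i\ge6$ unless $(a,b)$ is one of
$(6,6)$, $(8,8)$, $(12,6)$, $(12,12)$; exclude these for the moment.
If $b\ge8$, then $b$ has at most $\lfloor b/3\rfloor+2\le\beta$ divisors,
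so~\eqref{easy} holds. If $b=6$, then $a\ge18$. Now~\eqref{easy} holds for
$e_1=3$, and for $e_2=6$ condition~\eqref{room} reads $4a/3\ge16$.

For three of the excluded pairs take $\ell=a/2-3$, and use only the markers
with $i\le I$, as in the table. Condition~\eqref{room} reads
$6(\beta-1)\ge4I+8$ and holds in each row.
\[
\begin{array}{c|c|c|c}
 (a,b)&I&I\cdot L(\ell,\beta)&\sum_{e>2}L_e\\ \hline
 (8,8)&2&2\cdot1&1+1\\
 (12,6)&1&1\cdot3&2+1\\
 (12,12)&2&2\cdot9&8+3+1+1
\end{array}
\]

\smallskip\noindent\emph{5. The pair $(6,6)$ and width four.}
For $(6,6)$ we have $L_2=3$, $L_3=L_6=1$, $x+y\ge6$, and
\[
 (k_0,\ldots,k_{12})=(1,0,1,1,2,2,4,2,5,4,6,4,8).
\]
If $x$ is odd, then $k_x+k_y\ge2=L_3+L_6$. If $x\ge6$ is even, then
$k_x+k_y\ge5$. There remain $(x,y)=(4,4)$, where $3\notin\Ecal(x,y)$ and
the sum is $4$, and $(4,2)$, where $\Ecal(x,y)=\{2\}$ and the sum is $3$.

Finally let $g=b=4$. Then $L_2=a/4$, $L_4=1$ and $x+y\ge a-4$. By step~4 we
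may assume that $4\in\Ecal(x,y)$, and one partition of $x$ with an odd part is
enough. If $x$ is odd, then $x\equiv3\pmod4$, and we adjoin fours to $(3)$.
If $x\ge6$ is even, then $x\le D/2$ forces $a\ge8$, and we adjoin fours to
$(3,3)$ or $(3,3,2)$. If $x\le4$ is even, then $a\le12$,
and~\eqref{admissible} excludes $(x,y)=(2,\pm2)$. Since $k_0=k_2=1$ and
$k_4=2$, the sum $k_x+k_y$ is at least $2,3,4$ for $a=4,8,12$ respectively.
This completes the proof of~\eqref{need}.

\smallskip\noindent\emph{6. Necessity.}
Suppose that $\gcd(c,g)>1$. The sum of $\pi(1+ic)$ over $g$ consecutive values
of $i$ is negative: divisors $e$ coprime to $c$ contribute zero, and the
others meet the residue $1$ but never $0$. Since $k_j=\pi(j)$ for $j>D$, the
coefficient $[q^{1+Ngc}]F_c$ tends to $-\infty$ with $N$.

If $c>E/2+1$, then $[q^{E/2+1}]F_c=k_{E/2+1}$. For the listed pairs,
\eqref{negative} shows that this is $k_{E/2-n}-\Lambda$. Its values are
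$0-1$, $1-2$, $2-3$ and $4-5$, in the order of the statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{threshold}]
Write $\theta=1-2\xi$. We may take $\varepsilon$ small, and all estimates
below are for large $n$. Note that $b=o(D)$.

\smallskip\noindent\emph{1. Reduction to two estimates.}
If $c\le(\theta-\varepsilon)D$, the number $x$ in Lemma~\ref{reduction} is at
least $(D-c)/2$. So positivity follows from
\begin{equation}\label{lower}
 k_x\ge\Lambda\qquad\text{for }(\xi+\varepsilon/3)D\le x\le D/2 .
\end{equation}
If $c\ge(\theta+\varepsilon)D$, choose $j\equiv1\pmod g$ with
$0\le j-(D+c)/2<g$. By~\eqref{negative},
\[
 [q^j]F_c=-\Lambda+k_{D-j}+\sum_{i\ge1}k_{j-ic},
\]
and every index on the right is at most $X=(\xi-\varepsilon/3)D$. If $\xi=0$,
the coefficient is $-\Lambda<0$. If $\xi>0$, we have $k_s\le W_s$, so it is
enough to prove
\begin{equation}\label{upper}
 (X+2)\sum_{s\le X}[q^s]M<\Lambda .
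\end{equation}

\smallskip\noindent\emph{2. A lower bound for $k_x$.}
Let $M'=\qb{n-6}{b-1}$. We claim that
\begin{equation}\label{multiply}
 b\,k_x\ge[q^s]M'\qquad(x\le D/2,\ s\le x-b-1).
\end{equation}
Consider semi-invariants of a binary form of order $b-1$. By~\eqref{Kforms},
$k_x$ is the total dimension of those of degree $a$ and weights
$x,x-b,\ldots$. By symmetry we may assume that $s\le(\deg M')/2$. Then
$[q^s]M'$ is the total dimension of those of degree $a-5$ and weight at most
$s$, and some class of weights modulo $b$ carries at least $1/b$ of it.
The elements $1,f_2,\ldots,f_{b-1},f_2f_{b-1}$ have weights at most $b+1$ and
represent every class modulo $b$. Multiply each by a power of $x_0$ to reach
degree five. Multiplication by the appropriate one is injective and moves the
chosen class to that of $x$. This proves~\eqref{multiply}.

\smallskip\noindent\emph{3. The case $\alpha>0$.}
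Put $H=H(\alpha)$, $\psi=\psi_\alpha$ and $\gamma=\alpha(1-\alpha)$, so that
$D\sim\gamma n^2$. Stirling's formula gives $n^{-1}\log\Lambda\to H/p$.
The product formula for $M$ gives $n^{-1}\log M(\exp(-t/n))\to\psi(t)$ for
all real $t$, where $\psi(0)=H$. The limit is finite and differentiable, so
the G\"artner--Ellis theorem~\cite[Theorem~2.3.6]{DZ} yields
\[
 \frac1n\log\sum_{s\le zD}[q^s]M\ \longrightarrow\
 \sigma(z)=\inf_{t\ge0}\bigl(\psi(t)+\gamma zt\bigr)\qquad(z>0).
\]
The same limit holds for $M'$. (Finer asymptotics are in~\cite{MPP}.)
We have $\xi=\sup_{t>0}(H/p-\psi(t))/(\gamma t)$; this includes $p=\infty$,
as $\psi$ is positive and tends to zero. Hence $\sigma(z)<H/p$ for $0<z<\xi$,
which proves~\eqref{upper}. For $z>\xi$ we have
$\psi(t)+\gamma zt\ge H/p+\gamma(z-\xi)t$, and $\psi(0)>H/p$, so
$\sigma(z)>H/p$. Taking $z=\xi+\varepsilon/4$ and using~\eqref{multiply}
proves~\eqref{lower}.

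\smallskip\noindent\emph{4. The case $\alpha=0$.}
Only~\eqref{lower} is needed. Put $\ell=\lfloor\varepsilon a/4\rfloor$.
At least $(\ell/b)^{b-1}$ partitions fit in an $\ell\times(b-1)$ rectangle.
They are counted by $M'$, and have at most $\ell b$ different weights, none
above $x-b-1$. So $k_x\ge b^{-3}(\ell/b)^{b-2}$ by~\eqref{multiply}.
For $e>1$,
\[
 L_e\le\binom{n/e-1}{b/e-1}\le\binom n{\lfloor b/2\rfloor-1}
 \le(17n/b)^{(b-2)/2}.
\]
Thus $k_x/\Lambda\ge b^{-4}\bigl(\ell/\sqrt{17nb}\bigr)^{b-2}$. This tends to
infinity, because $b\ge3$ and $n/b\to\infty$.
\end{proof}

\section{Monotonicity of orbit polynomials}\label{orbits}
Since $\Ocal_{1,b}=1$, we fix $a\ge2$ and let the other side $t$ vary.
A superscript $t$ on $k_j$, $\nu$ or $L_e$ refers to the pair $(a,t)$.
For $d\mid\gcd(a,t)$ and primes $p\mid\gcd(a,t)$, put
\[
 u^t(s)=[q^s]\frac1{[a]_q}\qb{a-2+t}t,\qquad
 Q^t_d=\qb[q^d]{(a+t)/d-1}{a/d-1},\qquad
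 z^t_p(s)=[q^s]\frac{Q^t_p}{1-q^a}.
\]
Thus $z_p^t(s)$ counts the partitions of $s$ in the set $Z_p$ of those with
parts in $\{p,2p,\ldots,a\}$ and at most $t/p$ parts smaller than $a$.
Subtracting $p$ from the parts smaller than $a$, when there are exactly $t/p$
of them, gives
\begin{equation}\label{increment}
 z_p^t(s)-z_p^{t-p}(s)\le z_p^t(s-t).
\end{equation}
Since $Q_d^t/(1-q^a)=T_d/(1-q^{a+t})$, identity~\eqref{inversion} gives
\begin{equation}\label{saturate}
 z_p^t(s)\le\sum_{p\mid e\mid\gcd(a,t,s)}L_e^t,\qquad
 \text{with equality if }s+a>(a/p-1)t .
\end{equation}
Here $(a/p-1)t$ is the degree of $Q_p^t$.

The next lemma makes the sets $Z_p$ disjoint by splitting parts. A splitting
map is also used in~\cite{AMZ}.

\begin{lemma}\label{packing}
Let $P$ be a set of primes dividing $\gcd(a,t)$, with $t\ge12$ if
$\{2,3\}\subseteq P$. For $s\le((a-2)t+1)/2$,
\[
 u^t(s)\ge\sum_{p\in P}z_p^t(s),
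\]
apart from a possible deficit of at most $|P|-1$ when $s=0$ and $|P|\ge2$,
and of at most one when $s=6$ and $\{2,3\}\subseteq P$.
\end{lemma}
\begin{proof}
Each $Z_p$ lies in $\Pcal(t,a-2,a)$. By Lemma~\ref{cost} it suffices to
inject their disjoint union into this set, preserving weight. We omit all but
one copy of the empty partition, and omit $(6)\in Z_3$ if $2\in P$.

Leave $\lambda\in Z_p$ unchanged unless a smaller prime $p'\in P$ divides all
its parts. In that case $pp'$ divides $t$ and every part. Let $v$ be the
smallest part and $v'\ge v$ the next, if there is one. Apply the first
applicable rule:
\begin{enumerate}
\item If $p=3$ and at least two parts are smaller than $a$, replace $v,v'$ by
$v-1,\,v'-3,\,4$.
\item If $p=3$ and $v=6$, then $v'=a$; replace $v,v'$ by $2,\,3,\,3,\,a-2$.
\item Otherwise replace $v$ by $2,\,p,\,v-p-2$.
\end{enumerate}
In rule~(3) we have $v\ge10$ and $v-p-2\ge3$. All new parts lie between $2$
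and $a-2$. The cost after rule~(1) is at most $2t/3+4\le t$, and after
rule~(2) it is $10\le t$. In rule~(3) it is at most $8\le t$ if $\lambda$ has
at most one part smaller than $a$. If not, then $p\ge5$. The cost is then at
most $2t/5+6\le t$ when $p'=2$, as $t\ge10$, and at most $3t/5+5\le t$ when
$p'\ge3$, as $t\ge15$.

The parts of an unchanged nonempty partition have a common factor, and $p$ is
the least prime of $P$ dividing them all. The parts of a changed partition
have no common factor. Rule~(1) is recognized by the absence of a part $2$,
and its three new parts by their residues $5,3,4$ modulo $6$. After rules~(2)
and~(3), the three smallest parts have sum $8$ and $v\ge10$ respectively.
This identifies the rule and recovers $\lambda$. Finally, if two different odd
primes $p,\tilde p$ gave the same partition under rule~(3), then
$v=p+\tilde p+2$ would be divisible by $p\tilde p$, which is impossible.
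\end{proof}

\begin{proof}[Proof of Theorem~\ref{monotone}]
Let $g=\gcd(a,b)=\gcd(a,b')$ and fix $j\ge0$. Write $o^t=[q^j]\Ocal_{a,t}$.
We compare $o^b$ and $o^{b'}$ by increasing $t$, using the second recurrence
in~\eqref{pascal} for small $t$ and the first for large $t$.

\smallskip\noindent\emph{1. The M\"obius correction.}
Put
\[
 A^t=-\sum_{\substack{d\mid\gcd(a,t)\\d>1}}\mu(d)Q_d^t,\qquad
 A^t_s=[q^s]\frac{A^t}{1-q^a},\qquad\text{so that}\quad
 o^t=k_j^t-A_j^t+A^t_{j-1}.
\]
As in~\cite[Lemma~2]{Prellberg}, let $X_d^t$ consist of the $(a-1)$-subsets of
$\{1,\ldots,a+t-1\}$ that differ from $\{1,\ldots,a-1\}$ only at multiples of
$d$. Weight a subset by its sum minus $\binom a2$. Then $X_d^t$ has generating
function $Q_d^t$, and $X_d^t\cap X_e^t=X^t_{\lcm(d,e)}$. So $A^t$ is the
generating function of the union of the $X_p^t$ over primes
$p\mid\gcd(a,t)$. These sets increase with $t$. By~\eqref{inversion},
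\begin{equation}\label{Abound}
 0\le A_s^t\le\nu^t(s)-L_1^t,\qquad
 \text{with equality on the right if }s+a>(a/2-1)t .
\end{equation}

\smallskip\noindent\emph{2. The changeover point.}
Let $\tau$ be the integer determined by
\[
 2j\le a\tau<2j+2a,\qquad\tau\equiv j\pmod2 .
\]
Put $s_t=(a-1)(t-1)-j$. For $1\le t\le\tau$, equality holds in~\eqref{Abound}
at $j$ and $j-1$, so $o^t=k^t_{s_t}$ by~\eqref{reflect}.
From~\eqref{pascal} we obtain
\begin{equation}\label{steps}
\begin{aligned}
 o^t-o^{t-1}&=u^t(s_t)&&(2\le t\le\tau),\\
 k_j^t-k_j^{t-1}&=u^t(j-t)&&(t>\tau).
\end{aligned}
\end{equation}
In both lines the argument of $u^t$ is at most $((a-2)t+1)/2$. So the right
sides are nonnegative, and lie in the range of Lemma~\ref{packing}.
This proves $o^{b'}\ge o^b$ when $b'\le\tau$.

Assume from now on that $\tau<b'$. Let $P$ be the set of primes dividing
$\gcd(g,j)$, and put $t_0=\max(b,\tau)$. We claim that
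\begin{equation}\label{balance}
 o^{b'}-o^b\ge\sum_{t=t_0+1}^{b'}\Bigl(u^t(j-t)
 -\sum_{p\in P,\ p\mid t}z_p^t(j-t)\Bigr).
\end{equation}
Weights in $X_p^t$ are divisible by $p$, so only primes in $P$ contribute to
$A_j^b$ and $A_j^{b'}$. The union description gives
\[
 A^{b'}_{j-1}\ge A^b_{j-1},\qquad
 A_j^{b'}-A_j^b\le\sum_{p\in P}\bigl(z_p^{b'}(j)-z_p^b(j)\bigr).
\]
If $\tau\le b$, then~\eqref{balance} follows from these
inequalities,~\eqref{increment} and~\eqref{steps}.

\smallskip\noindent\emph{3. Crossing $\tau$.}
Suppose that $b<\tau<b'$. Let $P'$ be the set of primes dividing
$\gcd(a,\tau,j-1)$. They are odd, by the parity of $\tau$. We have
\[
 s_\tau\equiv1-j\pmod{\gcd(a,\tau)},\qquad s_\tau+a>(a/2-1)\tau .
\]
If $|P'|\ge2$, then $a,\tau\ge15$, and so $s_\tau>0$. Thus
Lemma~\ref{packing} has no deficit, and equality in~\eqref{saturate} gives
\[
 u^\tau(s_\tau)\ge\sum_{p\in P'}z_p^\tau(s_\tau)\ge\nu^\tau(j-1)-L_1^\tau .
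\]
Hence~\eqref{reflect},~\eqref{steps} and~\eqref{Abound} give
\begin{equation}\label{cross}
 k_j^\tau=o^{\tau-1}+u^\tau(s_\tau)+\nu^\tau(j)-\nu^\tau(j-1)
 \ge o^b+A_j^\tau .
\end{equation}
The union description also gives
\[
 A_j^{b'}-A_j^\tau\le
 \sum_{p\in P,\ p\mid\tau}\bigl(z_p^{b'}(j)-z_p^\tau(j)\bigr)
 +\sum_{p\in P,\ p\nmid\tau}z_p^{b'}(j).
\]
A prime $p$ in the last sum is odd, again by the parity of $\tau$. Let
$t_p=p\lceil\tau/p\rceil\le b'$. As $\tau\ge2$, we have $t_p/p\le\tau/2$, so
$j-t_p+a>(a/p-1)t_p$. Now~\eqref{saturate} shows that
$z_p^{t_p}(j)\le z_p^{t_p}(j-t_p)$. With~\eqref{increment}, this yields
\[
 A_j^{b'}-A_j^\tau\le\sum_{t=\tau+1}^{b'}\ \sum_{p\in P,\ p\mid t}z_p^t(j-t).
\]
Since $o^{b'}\ge k_j^{b'}-A_j^{b'}$, we obtain~\eqref{balance}
from~\eqref{steps} and~\eqref{cross}.

\smallskip\noindent\emph{4. The deficits.}
Let $\rho$ be the product of the primes in $P$; it divides $a,b,b'$ and $j$.
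Lemma~\ref{packing} applies to every summand of~\eqref{balance}, since a
multiple of $6$ exceeding $b$ is at least $12$ when $6\mid\rho$. So the
summands are nonnegative unless $|P|\ge2$ and $t\in\{j,j-6\}$. We compensate
with values of $t$ coprime to $\rho$, whose summand is $u^t(j-t)$.

Let $\rho=6$. A negative summand equals $-1$, and its index $t$ is a multiple
of $6$ with $t\ge b+6\ge12$. We have $\tau<2j/a+2\le t/3+4$. Both $\tau$ and
$t/3$ are even, so $\tau\le t/3+2<t-5$. Thus $t-5>t_0$. The summand with index
$t-5$ is $u^{t-5}(5)$ or $u^{t-5}(11)$. It is positive by Lemma~\ref{cost},
because $(3,2)$ and $(4,4,3)$ have cost at most $7$.

Let $\rho>6$ and $|P|\ge2$. The total deficit is at most $|P|$. If it is
nonzero, then $b<j\le b'+6$, and divisibility by $\rho$ gives
$2\rho\le b+\rho\le j\le b'$. Also $a\ge10$, so $\tau<j/5+2<j/2$. For each $i$
coprime to $\rho$ with $1<i<\rho$, the index $j-i$ therefore exceeds $t_0$.
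A partition of $i$ into twos and threes has cost $i<j-i$, so $u^{j-i}(i)\ge1$.
The number of these $i$ is $\prod_{p\in P}(p-1)-1\ge2^{|P|}-1\ge|P|$.

In every case the right side of~\eqref{balance} is nonnegative.
\end{proof}

\section{Multinomial coefficients}\label{flags}
We return to a general composition and the notation of
Section~\ref{comparisons}.

\begin{theorem}\label{multinomial}
If $\gcd(c,g)=1$ and $c\le E/2+1$, then
\[
 \frac{[g]_{q^c}}{[n]_q}\qb n{a_1,\ldots,a_r}\in\N[q].
\]
\end{theorem}

For a symmetric unimodal polynomial $G$, let $\Delta G$ be the part of
$(1-q)G$ of degree at most $(\deg G)/2$. Put
$B=-\sum_{d\mid g,\,d>1}\mu(d)T_d$. We use three facts
from~\cite[Theorem~3 and its proof]{Prellberg}, valid for every composition
with at least two parts. First, $\Ocal_\ba\in\N[q]$. Second,
$\Delta M\pos B$. Third, there are weighted sets $Y_d$ for $d\mid g$, with
generating functions $T_d$, such that $Y_d\cap Y_e=Y_{\lcm(d,e)}$. In
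particular, $B$ is the generating function of $\bigcup_{d>1}Y_d$.

Let $S_e(u)$ be the sum of the coefficients of $\Ocal_{\ba/e}$ of degree at
most $u$.

\begin{lemma}\label{halves}
If $u+v>E/e^2-n/e$, then $S_e(u)+S_e(v)\ge L_e$.
\end{lemma}
\begin{proof}
Replacing $\ba$ by $\ba/e$, we may take $e=1$. Since $S_1$ is nondecreasing,
we may also take $u+v=D$ and $u\le v$. Now $S_1(j)=W_j-[q^j]B/(1-q^n)$.
At $j=u$ the subtracted term is at most $k_u$, because $\Delta M\pos B$.
At $j=v$ it is at most $\nu(v)-L_1$. So the sum is at least
$W_{u-1}+W_v-\nu(v)+L_1$, which equals $L_1$ by~\eqref{reflect}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{multinomial}]
By Theorem~\ref{main} we may assume that $r\ge3$. Factor $M=G'G''$, where
$G'=\qb n{a_1}$ and $G''=M_{(a_2,\ldots,a_r)}$. Their degrees $E',E''$ are at
least $g^2$. Expand both factors into symmetric intervals, as in the proof
of~\cite[Theorem~3]{Prellberg}, but keep every term of
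\[
 [u]_q[v]_q=\sum_{i<\min(u,v)}q^i[u+v-1-2i]_q .
\]
With $\delta'_s=[q^s]\Delta G'$ and $\delta''_s=[q^s]\Delta G''$, this gives
\[
 \Delta M=\sum_{s',s''}\delta'_{s'}\delta''_{s''}\,q^{s'+s''}
 \bigl[\min(E'+1-2s',\,E''+1-2s'')\bigr]_q .
\]
Let $Y'_d,Y''_d$ be the sets for $G',G''$, and take $Y_d=Y_d'\times Y_d''$ for
$d\mid g$. By the second fact for $G'$ and $G''$, at most
$\delta'_{s'}\delta''_{s''}$ members of $\bigcup_{d>1}Y_d$ have weights
$(s',s'')$. For a member of $Y_e$ with $e>1$ we have $s'\le E'/e$ and
$s''\le E''/e$. The minimum above is then at least $(e-1)^2$, and this is at
least $e$ when $e\ge3$. By M\"obius inversion, the elements lying in $Y_e$ and
in no $Y_d$ with $d>e$ have generating function
$[n/e]_{q^e}\Ocal_{\ba/e}(q^e)$. Dividing by $1-q^n$, we obtain
\begin{equation}\label{flagbound}
 k_x\ge S_2(x/2)+\sum_{e\mid g,\ e\ge3}S_e(\lfloor x/e\rfloor)
 \qquad(x\le E/2),
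\end{equation}
where the first term is present only if $g$ and $x$ are even.

We now check~\eqref{need} for $x+y=D-c\ge E/2-n$. For $e\ge3$ we have
$E\ge3e^2$, so $E/2-E/e>2e-2$. Hence
\[
 \lfloor x/e\rfloor+\lfloor y/e\rfloor\ge(E/2-n-2e+2)/e>E/e^2-n/e,
\]
and by Lemma~\ref{halves} the terms indexed by $e$ contribute at least $L_e$
to $k_x+k_y$. If $2\in\Ecal(x,y)$, then $g,x,y$ are even. The same lemma then
supplies $L_2$, unless $x+y=E/2-n$.

In that last case $g\mid x+y$, so every member of $\Ecal(x,y)$ divides $x$.
By~\eqref{inversion}, the terms of~\eqref{flagbound} with even $e$ contribute
at least the sum of the coefficients of $q^x$ and $q^y$ in $T_2/(1-q^n)$.
By~\eqref{reflect} for $\ba/2$, this sum is
$\sum_{2\mid e\mid\gcd(g,x)}L_e$, which covers all even members of
$\Ecal(x,y)$. Lemma~\ref{reduction} completes the proof.
\end{proof}

The bound is also attained with three parts. For $\ba=(2,2,2)$ we have
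$E/2+1=7$ and $k_7=k_0-L_2=-1$, so every larger $c$ fails.

\section{Remarks and questions}\label{remarks}
For width three the range can be found exactly. Let $b=3$ divide $a$, and let
$3\nmid c$. Then $R_c\in\N[q]$ if and only if $c\le2a+1$. Indeed,
$k_{2a+1}=-1$ by~\eqref{negative}, which gives necessity. For sufficiency we
have $x+y\ge-3$ in Lemma~\ref{reduction}. If $x\ge0$, step~1 of the proof of
Theorem~\ref{main} applies. Otherwise $(x,y)=(-1,-2)$, since $c\ne2a$, and
$\Ecal(x,y)$ is empty. This includes $(a,b,c)=(3,3,7)$.

In general the good exponents do not form an initial segment of the integers
coprime to $g$. For $(a,b)=(5,5)$, identity~\eqref{reflect} gives
$[q^{56}]F_{19}=k_{56}+k_{37}+k_{18}=-1$. On the other hand $R_{21}\in\N[q]$.
Here $x+y=-5$, so $5\in\Ecal(x,y)$ forces $x$ to be a nonnegative multiple of
$5$, and then $k_x\ge1$. Thus the transition in Theorem~\ref{threshold} need
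not occur at a single exponent, and we have not determined its width.

\begin{problem}
For $g>1$, how far can the largest $c$ with $R_c\in\N[q]$ exceed the smallest
$c$ coprime to $g$ with $R_c\notin\N[q]$?
\end{problem}

Our proofs rest on Sylvester's theorem. They do not give the injection or the
statistic requested in~\cite[Problems~1 and~2]{Prellberg}, nor the ribbon
partitions conjectured in~\cite{Armstrong}. Since
$R_c(1)=\frac gn\binom nb$ does not depend on $c$, one can ask for a single
model for the whole range.

\begin{problem}
Find a set of $\frac gn\binom nb$ objects and, for each $c\le ab/2+1$ coprime
to $g$, an explicit statistic on it with generating function $R_c$.
\end{problem}

\end{document}
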